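\documentclass[12pt,a4paper]{article}
\usepackage[left=80pt,right=80pt,top=60pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\mR}{\mathcal R}
\newcommand{\CR}{C_{\mathcal R}}
\newcommand{\CW}{C_{\mathcal W}}
\newcommand{\SW}{\mathcal S_{\mathcal W}}
\newcommand{\DR}{\hat{\mathcal D}_{\mathcal R}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
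\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Quantization beyond the Resolvent Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far the quantization of an infinite dimensional Hilbert phase space $X$ extends beyond cylindrical functions. The smooth functions on $X$ with bounded derivatives have no strict quantization by continuous maps. In finite dimensions, the smallest error attainable by any quantization of $\C^n$ is of order $\min(1,n\hbar)$.

We then consider quantizations whose classical limit is uniform over the choice of modes. Among the functions vanishing at infinity, these reach exactly one C*-algebra $\CW(X)$, which is built from Wick polynomials with bounded kernels. No Fock space structure is assumed: holomorphic coherent states are derived from Dirac's condition. The maximum is attained by an extension of van Nuland's quantization of the commutative resolvent algebra. In particular, a Groenewold--van Hove obstruction survives the limit $\hbar\to0$, and it occurs in degree two.
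\end{abstract}

\section{Introduction}

The two standard C*-algebras of a Bose field both have a classical limit. Binz, Honegger and Rieckers \cite{BHR} obtained the Weyl algebra by strict deformation quantization of almost periodic functions. Van Nuland \cite{vN} obtained the resolvent algebra $\mR(X,\sigma)$ of Buchholz and Grundling \cite{BG} from a commutative algebra $\CR(X)$. In both cases the classical observables are uniform limits of functions of finitely many variables. When $\dim X=\infty$ this excludes every nonzero function vanishing at infinity, even $e^{-\|x\|^2}$. On $\R^{2n}$, by contrast, Rieffel \cite{Rieffel} quantizes the whole algebra $\B(\R^{2n})$ of smooth functions with bounded derivatives. Is this gap due to the known constructions, or to quantization itself? In the latter case, which observables of a field can be quantized? This paper answers both questions.

Following Rieffel and Landsman \cite{Rieffel,Landsman}, a strict quantization consists of linear *-preserving maps $Q_\hbar$ from functions to bounded operators such that, as $\hbar\to0$,
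\begin{gather}
\|Q_\hbar(f)\|-\|f\|_\infty\to0,\tag{I}\label{I}\\
\|Q_\hbar(f)Q_\hbar(g)-Q_\hbar(fg)\|\to0,\tag{II}\label{II}\\
\|\tfrac i\hbar[Q_\hbar(f),Q_\hbar(g)]-Q_\hbar(\{f,g\})\|\to0.\tag{III}\label{III}
\end{gather}
Dirac's condition \eqref{III} is only imposed in the limit, which in finite dimensions removes the obstruction of Groenewold and van Hove \cite{Gotay}. Our first result is that this fails for fields: \emph{if $\dim X=\infty$, then $\B(X)$ has no strict quantization by continuous maps} (Theorem \ref{thm:nogo}). The Hilbert spaces are arbitrary, and no positivity, covariance, irreducibility or rate of convergence is assumed. The finite dimensional counterpart is sharp. Measured in $C^2$-norms, the least possible error in \eqref{I}--\eqref{III} on $\C^n$ is $\min(1,n\hbar)$, up to absolute constants (Theorem \ref{thm:error}).

Our main result identifies what can be quantized. One can always keep only $n(\hbar)$ modes and let $n(\hbar)$ grow slowly. To exclude such cutoffs we ask that the classical limit be uniform under the unitary group $U(X)$. The answer involves the Wick polynomials, that is, the finite sums of functions
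\begin{equation}\label{wick}
x\mapsto\p{x^{\otimes p}}{Ax^{\otimes q}}\qquad(A\text{ a bounded operator}).
\end{equation}
We prove that \emph{every function in the domain of a uniform quantization is, on each ball, a uniform limit of Wick polynomials} (Theorem \ref{thm:max}). The functions of this kind that vanish at infinity form a C*-algebra $\CW(X)$, which equals $C_0(X)$ in finite dimensions. Conversely, van Nuland's Weyl quantization extends to a uniform quantization of a dense subalgebra of $\CR(X)+\CW(X)$ (Theorem \ref{thm:exist}). So there is a largest quantizable substitute for $C_0(X)$, and it is $\CW(X)$.

This has concrete consequences. A bounded quadratic form, damped by a Gaussian, is a limit of uniformly quantizable functions exactly when its pair creation part is compact (Corollary \ref{cor:quad}). In real coordinates, $\sum(p_j^2+q_j^2)$ passes this test and $\sum p_j^2$ does not. This resembles Shale's theorem \cite{Shale}, which concerns exact implementation in a Fock representation and has a Hilbert--Schmidt condition. Here the obstruction applies to every representation and allows errors $o(1)$.

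One point in the classification needs care. Uniform quantizations (Definition \ref{def:uniform}) include all those satisfying \eqref{I}--\eqref{III} uniformly, but they also allow the classical limit to have extra points at infinity. This is unavoidable: our Wick algebra has no quantization satisfying \eqref{I}--\eqref{III} uniformly (Proposition \ref{prop:fermi}). We do obtain \eqref{I} on the algebra needed for quadratic forms. We do not characterize all subalgebras on which it can be kept.

The main step is to recover Fock space from the axioms. Dirac's condition lets us move a state from the origin to any point $y$, but the resulting vector depends on both $y$ and $\bar y$. A Segal--Bargmann transform in $y$ separates the two dependences. The error made in discarding the antiholomorphic one is minus the time derivative of a nonnegative quantity, and this forces it to be small. We obtain localized states that are holomorphic in $y$, of degree bounded independently of the dimension. Their expectation values are Wick polynomials.

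Earlier work on non-cylindrical symbols gives sufficient conditions within a chosen calculus. The class \eqref{wick} and its composition formula are standard in mean-field theory; see Fr\"ohlich, Knowles and Pizzo \cite{FKP}, Ammari and Nier \cite{AN}, and, for analytic symbols, Malartre \cite{Malartre}. Amour, Jager and Nourrigat \cite{AJN} construct bounded Weyl operators on Fock space. Dito \cite{Dito} and Sch\"otz and Waldmann \cite{SW} construct star products for Hilbert--Schmidt kernels, and our factorial weights are like those of \cite{SW}. In finite dimensions, Li \cite{Li} quantizes every Poisson manifold by maps that are not *-preserving. Charles and Polterovich \cite{CP} prove sharp remainder estimates for Berezin--Toeplitz quantization, and lower bounds for positive quantizations of a fixed closed manifold. Their constants depend on the phase space, whereas the dependence on the dimension is the point of Theorem \ref{thm:error}. We know of no earlier necessary condition that applies to arbitrary strict quantizations of a Hilbert space.

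Section \ref{sec:classical} introduces the classical algebras. Section \ref{sec:quant} defines uniform quantization and constructs the extension of Weyl quantization. Section \ref{sec:coherent} proves that one cannot go further. Section \ref{sec:dim} contains the two results on $\B(X)$; from Section \ref{sec:coherent} it needs only \S\ref{sub:loc}.

\section{Commutative Wick Algebra}\label{sec:classical}

Let $X$ be a separable complex Hilbert space, with inner product linear in the second argument. Until Section \ref{sec:dim} it is infinite dimensional. For $v\in X$ and $A\in B(X)$ we use the functions
\[
z_v(x):=\p vx,\qquad s_A(x):=\p x{Ax},\qquad s(x):=\|x\|^2,\qquad w:=e^{-s}.
\]
An orthonormal basis $(e_j)$ gives subspaces $X_n=\operatorname{span}\{e_1,\dots,e_n\}$, coordinates $z_j=z_{e_j}$ and Wirtinger derivatives $\partial_j,\db_j$. Let $\B(X)$ be the Fr\'echet algebra of smooth functions for which all norms $\|f\|_k:=\max_{m\le k}\sup_x\|D^mf(x)\|$ are finite. Here $D^mf(x)$ is normed as a real multilinear form. It is a Poisson *-algebra under
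\[
\{f,g\}:=i(\partial f\cdot\db g-\db f\cdot\partial g),\qquad \partial f\cdot\db g:=\sum\nolimits_j\partial_jf\,\db_jg .
\]
The $k$-fold contraction is written $\partial^kf\cdot\db^kg$.

A function \eqref{wick} is a Wick monomial of bidegree $(p,q)$. Its kernel $A$ is unique as an operator $X^{\vee q}\to X^{\vee p}$ between symmetric tensor powers.

\begin{defn}
A function on $X$ is \textbf{Wick approximable} if on every ball it is a uniform limit of Wick polynomials. The \textbf{commutative Wick algebra} $\CW(X)$ consists of the Wick approximable $f$ with $f(x)\to0$ as $\|x\|\to\infty$.
\end{defn}

The Wick approximable functions form a *-algebra that is closed under uniform limits and under composition with continuous functions. It contains $w^{\pm1}$ and $\CR(X)$.

\subsection{Quadratic forms}
A bounded real quadratic form is uniquely of the form $\kappa(x)=s_A(x)+\Re b(x,x)$, with $A$ self-adjoint and $b$ symmetric and complex bilinear. We call $b$ its pair creation part. It is compact if it is a norm limit of forms of finite rank. The next proof uses the fact, known in quantum information theory \cite{HBK}, that a bounded number of copies of a vector cannot reveal whether it is real.

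\begin{prop}\label{prop:quad}
The form $\kappa$ is Wick approximable if and only if $b$ is compact.
\end{prop}
\begin{proof}
A form of finite rank is a polynomial in functions $z_v$, which gives one direction. Suppose that $b$ is not compact. By polarization there is $c>0$ such that every closed subspace of finite codimension contains a unit vector $v$ with $b(v,v)\ge c$. Inductively, we find orthonormal $v_j$ with $b(v_j,v_j)\ge c$ and $b(v_i,v_j)=0$ for $i\ne j$. Put $x=n^{-1/2}\sum_{j\le n}\pm v_j$ with independent random signs, so that $b(x,x)\ge c$.

The operator $R=\EE\,|x^{\otimes(p+2)}\rangle\langle x^{\otimes p}|$ has rank at most $n^p$. If $x'$ is an independent copy of $x$, Khintchine's inequality gives $\|R\|_{HS}^2=\EE\p x{x'}^{2p+2}\le C_pn^{-p-1}$. So the trace norm of $R$ is $O(n^{-1/2})$, and $\EE P(x)\to0$ for every monomial $P$ of bidegree $(p,p+2)$. If $\kappa$ were Wick approximable, then integrating $\kappa(e^{i\theta}x)$ against $e^{-2i\theta}$ would approximate $b(x,x)$ on the unit ball by finite sums of such monomials. This is a contradiction.
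\end{proof}

\subsection{Poisson structure}
For a series $E=\sum E_{pq}$ of Wick monomials with kernels $A_{pq}$, and $K>0$, put
\[
|E|_K:=\sum_{p,q}K^{p+q}\sqrt{p!\,q!}\,\|A_{pq}\|,\qquad E(x,y):=\sum_{p,q}\p{x^{\otimes p}}{A_{pq}y^{\otimes q}}.
\]
Let $\E_K$ be the Banach space with norm $|\cdot|_K$, and let $\E:=\bigcap_K\E_K$. Exponentials of continuous real-linear maps $X\to\C$ lie in $\E$, and $c\mapsto e^{cs}\in\E_K$ is holomorphic for $|c|<K^{-2}$.

\begin{lem}\label{lem:E}
For $k\geq0$ and $x,y\in X$,
\begin{enumerate}[(i)]
\item $|E(x,y)|\le|E|_K\exp\big((\|x\|^2+\|y\|^2)/2K^2\big)$,
\item $|E(\cdot+y)|_K\le|E|_{K+\|y\|}$,
\item $|\partial^kE\cdot\db^kF|_K\le k!\,K^{-2k}|E|_{2K}|F|_{2K}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from $t^p/\sqrt{p!}\le e^{t^2/2}$, and (ii) from the binomial theorem. For (iii), take monomials of bidegrees $(p,q)$ and $(p',q')$, with kernels $A$ and $A'$. Their contraction has bidegree $(p+p'-k,q+q'-k)$. Its kernel is $k!^2\binom qk\binom{p'}k$ times a compression of $(A\otimes1)(1\otimes A')$. Using $(a+b)!\le2^{a+b}a!\,b!$, we have
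\[
k!^2\tbinom qk\tbinom{p'}k\sqrt{(p+p'-k)!\,(q+q'-k)!}\le k!\,2^{p+q+p'+q'}\sqrt{p!\,q!\,p'!\,q'!}\,,
\]
which gives (iii).
\end{proof}

Let $\DR(X)$ be the span of the functions
\begin{equation}\label{DR}
f(x)=\int e^{2i\Re\p vx}\,d\mu(v),
\end{equation}
where $\mu$ has a smooth compactly supported density on a finite dimensional real subspace. This is a dense unital Poisson subalgebra of $\CR(X)$ \cite[Sections 2 and 3.3]{vN}, and it lies in $\E$. We define
\[
\SW(X):=\DR(X)+\sum_{\lambda>0}w^\lambda\E\qquad\text{(finite sums)}.
\]

\begin{prop}\label{prop:SW}
This sum is direct. It is a Poisson *-subalgebra of $\B(X)$, and its uniform closure is $\CR(X)+\CW(X)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:E}(i), $w^\lambda E\in\CW(X)$, and $e^{-\lambda\p xy}E(x,y)$ is bounded for $\|x-y\|\le1$. Cauchy's estimates give $w^\lambda E\in\B(X)$. Closure under products and brackets follows from Lemma \ref{lem:E}(iii).

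Suppose $\sum_{\lambda\ge0}w^\lambda E_\lambda=0$. Let $\lambda$ be the smallest index in the sum, and let $x\ne0$. The function $t\mapsto E_\lambda(tx)$ extends to an entire function $F$ that is $O(e^{\eta|t|^2})$ for every $\eta>0$, and it has Gaussian decay on $\R$. So $F(t)F(it)$ tends to zero along both axes. By the Phragm\'en--Lindel\"of and Liouville theorems it vanishes. Hence $E_\lambda=0$, and the sum is direct.

An element of $\CW(X)$ is a uniform limit of functions $\chi(s)P$, with $\chi\in C_c[0,\infty)$ and $P$ a Wick polynomial. Since $wP$ is bounded and $\chi(s)e^s$ is a uniform limit of polynomials in $w$, these lie in the closure of $\SW(X)$. Finally, $\CW(X)$ is a closed ideal in the C*-algebra of bounded Wick approximable functions, so $\CR(X)+\CW(X)$ is closed.
\end{proof}

Let $\G$ be the span of $1$ and the functions $w^kP$, where $k\ge1$ is an integer and $P$ is a polynomial in functions $z_v,\bar z_v$. Define $\G_2$ in the same way, allowing also the functions $s_A$ in $P$. These are Poisson subalgebras of $\SW(X)$. The algebra $\G$ will serve as the set of basic observables. It locates the points of $X$ by means of the functions
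\begin{equation}\label{rho}
\rho_y(x):=1-e^{\|y\|^2-\|x\|^2}\big(1+2\Re\p y{x-y}\big)\ \ge\ 1-e^{-\|x-y\|^2},
\end{equation}
which vanish at $x=y$. The inequality is $1+a\le e^a$.

\section{Quantization}\label{sec:quant}

\subsection{Strict and uniform quantization}
A \textbf{quantization} of a unital Poisson *-subalgebra $\A\subseteq\B(X)$ is a family of linear *-preserving maps $Q_\hbar:\A\to B(H_\hbar)$ satisfying \eqref{II} and \eqref{III}. Here $\hbar$ runs over a set of positive numbers accumulating at $0$. It is \textbf{strict} if \eqref{I} holds as well.

We call $\A$ \textbf{admissible} if it contains $\G$ and is invariant under $U(X)$. An \textbf{orbit family} in $\A$ is a set
\[
\Big\{\sum\nolimits_{i=1}^mc_i\,f_i\circ u_i\ \Big|\ |c_i|\le1,\ u_i\in U(X)\Big\}\qquad(f_1,\dots,f_m\in\A\text{ fixed}).
\]

\begin{defn}\label{def:uniform}
Let $\A$ be admissible and let $Q_\hbar$ be a quantization of $\A$ with $Q_\hbar(1)=1$, for which \eqref{II} and \eqref{III} hold uniformly on orbit families. It is \textbf{uniformly strict} if \eqref{I} also holds uniformly on orbit families. It is \textbf{uniform} if \eqref{I} holds uniformly on orbit families in $\G$, and for every real $f\in\A$ and $R,\eta>0$ there is $C>0$ such that, for small $\hbar$,
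\begin{equation}\tag{I$'$}\label{Ip}
\pm\big(Q_\hbar(f\circ u)-f(uy)\big)\le\eta+C\,Q_\hbar(\rho_y)\qquad(u\in U(X),\ \|y\|\le R).
\end{equation}
\end{defn}

Condition \eqref{Ip} is the correspondence principle at the points of $X$: if the basic observables locate a state at $y$, then every observable takes its classical value at $y$. No continuity of $Q_\hbar$ is required.

If \eqref{I} holds uniformly on orbit families, then applying it to $M-f$ for a large constant $M$ gives
\begin{equation}\label{pos}
Q_\hbar(f)\ge\inf f-o(1)\qquad\text{uniformly for real $f$ in an orbit family.}
\end{equation}
By \eqref{rho}, the functions $\eta/2+C\rho_y\mp(f\circ u-f(uy))$ are nonnegative for large $C$, and they lie in an orbit family. So \emph{every uniformly strict quantization is uniform}.

\subsection{Wick quantization}
On the bosonic Fock space over $X$, let $N$ be the number operator and $\Omega$ the vacuum. Put
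\[
\phi(v):=\sqrt\hbar\,(a^*(v)+a(v)),\qquad U_x:=e^{(a^*(x)-a(x))/\sqrt\hbar},\qquad\Omega_x:=U_x\Omega .
\]
Up to a rescaling of $X$, van Nuland's quantization of \eqref{DR} is $Q^W_\hbar(f)=\int e^{i\phi(v)}d\mu(v)$. From \cite[Sections 3.2 and 3.3]{vN} we use that $Q_\hbar^W$ maps $\DR(X)$ injectively onto a dense *-subalgebra of $\mR(X,\sigma)$, and that $Q_\hbar^W(f)$ is norm continuous in $\hbar>0$.

We write $\Op_\hbar(f)$ for the bounded operator with $\p{\Omega_x}{\Op_\hbar(f)\Omega_x}=f(x)$ for all $x$. It is unique if it exists. Hence $\Op_\hbar$ is $U(X)$-covariant, and
\begin{equation}\label{Opbasic}
\|\Op_\hbar(f)\|\ge\|f\|_\infty,\qquad U_y^*\Op_\hbar(f)U_y=\Op_\hbar(f(\cdot+y)).
\end{equation}

\begin{lem}\label{lem:Op}
If $0<\lambda\hbar\le1$ and $E\in\E_K$ with $K=\lambda^{-1/2}$, then $\Op_\hbar(w^\lambda E)$ exists and has norm at most $|E|_K$.
\end{lem}
\begin{proof}
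For a monomial with kernel $A$, take the normally ordered operator with $(1-\lambda\hbar)^N$ placed between its creation and annihilation parts. It maps $X^{\vee(m+q)}$ to $X^{\vee(m+p)}$ by the compression of
\begin{equation}\label{blocks}
(1-\lambda\hbar)^m\,\hbar^{(p+q)/2}\,\frac{\sqrt{(m+p)!\,(m+q)!}}{m!}\;A\otimes1^{\otimes m}.
\end{equation}
As $\binom{m+p}p(\lambda\hbar)^p(1-\lambda\hbar)^m\le1$, its norm is at most $\lambda^{-(p+q)/2}\sqrt{p!\,q!}\,\|A\|$. Now sum over $p$ and $q$.
\end{proof}

For $E,F\in\E$ and $0<\lambda,\nu\le1/\hbar$, the product $\Op_\hbar(w^\lambda E)\Op_\hbar(w^\nu F)$ is $\Op_\hbar$ of the function
\begin{equation}\label{product}
x\mapsto w(x)^{\lambda+\nu-\hbar\lambda\nu}\sum_{k\ge0}\frac{\hbar^k}{k!}\,(\partial^kE)\big(x,(1-\nu\hbar)x\big)\cdot(\db^kF)\big((1-\lambda\hbar)x,x\big).
\end{equation}
For monomials this is Wick's theorem combined with $t^Na^*=t\,a^*t^N$ and $a\,t^N=t\,t^Na$. The general case follows by summation, and the series converges in $\E$ by Lemma \ref{lem:E}(iii). The formula also holds if $\lambda=0$ and $E\in\DR(X)$, and likewise for $F$. Indeed, \eqref{blocks} and $\binom{m+p}p\le2^{m+p}$ show that the sum over monomials still converges in norm on each $\Omega_x$.

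Since $\Op_\hbar(w^\lambda)$ does not exist for large $\lambda\hbar$, we correct the symbol slightly. Put
\[
(J_\hbar f)(x):=\begin{cases}f\big(x/\sqrt{1+\lambda\hbar}\big),&f\in w^\lambda\E,\ \lambda>0,\\[2pt] \int e^{-\hbar\|v\|^2/2}e^{2i\Re\p vx}d\mu(v),&f\text{ as in \eqref{DR}}.\end{cases}
\]
By Proposition \ref{prop:SW} this defines a linear map on $\SW(X)$. In the rest of this section,
\[
Q_\hbar:=\Op_\hbar\circ J_\hbar\qquad(\hbar>0).
\]
On $\DR(X)$ we have $Q_\hbar=Q_\hbar^W$.

\begin{lem}\label{lem:asym}
For $f,g\in\SW(X)$, the norm $\|Q_\hbar(f)-\Op_\hbar(f)\|$ and the norms in \eqref{II} and \eqref{III} are $O(\hbar)$. The bounds are uniform when the exponents $\lambda$ are fixed, the components in $\E$ are bounded, and the measures in \eqref{DR} have bounded variations and supports. In particular they are uniform on orbit families.
\end{lem}
\begin{proof}
For $f,g\in\DR(X)$, expand $e^{\hbar\|v\|^2/2}$ and the phase in the Weyl relations under the integrals. Otherwise let $f=w^\lambda E$ and $g=w^\nu F$ with $\lambda+\nu>0$. For every $K$, the function $w^{-\lambda}J_\hbar f$ is holomorphic in $\hbar$ near $0$, with values in $\E_K$. Write $J_\hbar f=f+\hbar f_1+\cdots$. Lemma \ref{lem:Op} gives the first claim.

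By \eqref{product} and Lemma \ref{lem:E}(iii), $Q_\hbar(f)Q_\hbar(g)=\Op_\hbar(w^{\lambda+\nu}G(\hbar))$, where $G$ is again holomorphic near $0$ in each $\E_K$, with the stated uniformity. We compute its first two Taylor coefficients from \eqref{product} and apply Lemma \ref{lem:Op} to the remainder:
\[
Q_\hbar(f)Q_\hbar(g)=\Op_\hbar\big(fg+\hbar(f_1g+fg_1+\partial f\cdot\db g)\big)+O(\hbar^2).
\]
This gives \eqref{II}, and antisymmetrizing gives \eqref{III}.
\end{proof}

Next we use Glimm's lemma \cite[11.2.1]{Dixmier}: if a unital C*-algebra of operators contains the compact operators, then each state vanishing on them is a weak* limit of vector states.

\begin{prop}\label{prop:G2}
The restriction of $Q_\hbar$ to $\G_2$ is uniformly strict.
\end{prop}
\begin{proof}
Fix $\hbar_k\to0$ and a free ultrafilter $\U$. Consider the *-algebra of sequences $f=(f_k)$ in $\G_2$ given by one fixed expression, in which the coefficients, the vectors $v$ and the operators $A$ are bounded sequences. By Lemma \ref{lem:asym}, $\|f\|_\U:=\lim_\U\|\Op_{\hbar_k}(f_k)\|$ is a C*-seminorm on it. In view of \eqref{Opbasic}, it suffices to show that $|c(f)|\le\lim_\U\|f_k\|_\infty$ for every character $c$ of the completion.

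If $c(w)=0$, then $c(w^jP)^2=c(w)c(w^{2j-1}P^2)=0$ for $j\ge1$. So $c(f)$ is the limit of the values of $f_k$ at infinity, and we are done.

Otherwise $c(w)>0$, because $\Op_\hbar(w)=(1-\hbar)^N\geq0$. Extend $c$ multiplicatively to polynomials by $c(P):=c(wP)/c(w)$. The expansion $w=\sum_jw^2s^j/j!$ converges in $\|\cdot\|_\U$ by Lemma \ref{lem:Op}, so $c(w)=e^{-c(s)}$. For $A\ge0$ we have
\[
\Op_\hbar\big(w\,s_A(\cdot-v)\big)=\sum\nolimits_jb_j^*(1-\hbar)^Nb_j\ge0,\qquad b_j=\sqrt\hbar\,a(A^{1/2}e_j)-\p{A^{1/2}e_j}v .
\]
Hence $c(s_A(\cdot-v))\ge0$. In particular $|c(z_v)|^2\le c(s)\lim_\U\|v_k\|^2$, so $c(z_v)=\p vy$ for some $y$ in the ultrapower Hilbert space $X^\U$. Now
\[
\omega(A):=c(s_A(\cdot-y))=c(s_A)-\p y{Ay}
\]
is a positive functional on the C*-algebra $B(X)^\U\subseteq B(X^\U)$. This algebra contains all operators of rank one, and $\omega(|v\rangle\langle v|)=|c(z_v)-\p vy|^2=0$. By Glimm's lemma $\omega$ is the limit of the vector functionals of a bounded net $x'$ in $X^\U$, which is necessarily weakly null. At $x=y+x'$ the values of $z_v$, $s_A$ and $w$ therefore converge to $c(z_v)$, $c(s_A)$ and $c(w)$. So $c(f)$ is a limit of numbers $\lim_\U f_k(x_k)$.
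\end{proof}

Let $\mathcal K_N$ be the norm closure of the bounded operators that are supported on finitely many particle sectors. In finite dimensions this would be the algebra of compact operators. It is invariant under every dynamics that conserves $N$. Compare the enlargement of the resolvent algebra that Buchholz \cite{Buchholz} uses to accommodate pair interactions.

\begin{thm}\label{thm:exist}
The maps $Q_\hbar$ form a $U(X)$-covariant uniform quantization of $\SW(X)$ that extends $Q_\hbar^W$. Each $Q_\hbar$ is injective, and its range is a dense *-subalgebra of the C*-algebra $\mR(X,\sigma)+\mathcal K_N$. Moreover $Q_\hbar(f)$ is norm continuous in $\hbar>0$, and
\[
\|f\|_{\rm cl}:=\lim_{\hbar\to0}\|Q_\hbar(f)\|
\]
exists and is a C*-norm with $\|f\|_{\rm cl}\ge\|f\|_\infty$. Thus $Q_\hbar$ is a strict deformation quantization in the sense of \cite[Definition 3.2]{vN}, whose classical fiber is the $\|\cdot\|_{\rm cl}$-completion of $\SW(X)$.
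\end{thm}
\begin{proof}
The map $J_\hbar$ sends $w^\lambda\E$ bijectively to $w^{\lambda'}\E$, where $\lambda'=\lambda/(1+\lambda\hbar)$ runs through $(0,1/\hbar)$. So $Q_\hbar$ is injective by the proof of Proposition \ref{prop:SW}. By \eqref{product} its range is a *-algebra, in which the summands with $\lambda>0$ form an ideal. This ideal lies in $\mathcal K_N$, because the blocks \eqref{blocks} tend to zero as $m\to\infty$. Its closure contains the spectral projections of $(1-\lambda'\hbar)^N$ onto the sectors, and hence all blocks with $m=0$. So the closure is $\mathcal K_N$.

On $w^\lambda\E$ we have $Q_\hbar=\Op_{\hbar/(1+\lambda\hbar)}$. Norm continuity follows from \eqref{blocks} for monomials, and then from Lemma \ref{lem:Op} in general.

For $0<\tau<1$ let $V$ be the isometry from Fock space to its tensor square induced by $\xi\mapsto(\sqrt\tau\,\xi,\sqrt{1-\tau}\,\xi)$. Evaluating in coherent states gives $V^*(\Op_\hbar(f)\otimes1)V=\Op_{\tau\hbar}(f)$. So $\|\Op_\hbar(f)\|$ is monotone in $\hbar$. By Lemma \ref{lem:asym} and \eqref{Opbasic}, the limit $\|f\|_{\rm cl}$ exists and is a C*-norm dominating $\|f\|_\infty$.

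It remains to prove \eqref{Ip}. By covariance we may take $u=1$, and by Lemma \ref{lem:asym} we may replace $Q_\hbar$ by $\Op_\hbar$. Conjugate by $U_y$, and put $B_y:=\Op_\hbar(f(\cdot+y))-f(y)$. These operators are bounded by some $M$. By Lemma \ref{lem:E}, $f(\cdot+y)$ is a sum of terms $w^\lambda E_y$ with $\lambda\geq0$, where $E_y$ is bounded in $\E$ for $\|y\|\le R$. Let $\Pi$ be the spectral projection for $\hbar N\le\delta\le1$. By \eqref{blocks}, a monomial with $p+q>0$ contributes at most $\delta^{(p+q)/2}\|A_{pq}\|$ to $\|\Pi B_y\Pi\|$, and the constant term contributes at most $\lambda\delta|E_y(0)|$. So we can fix $\delta$ with $\|\Pi B_y\Pi\|\le\eta$. Since $\Op_\hbar(1-w)\ge1-e^{-\hbar N}$, we get
\[
\pm B_y\le2\eta+\frac{M^2}\eta(1-\Pi)\le2\eta+\frac{M^2}{\eta(1-e^{-\delta})}\Op_\hbar(1-w).
\]
Finally, $g_y:=\rho_y(\cdot+y)-(1-w)=w\big(1-e^{-2\Re z_y}(1+2\Re z_y)\big)$ is nonnegative. Truncating the exponential series changes $g_y$ and $\Op_\hbar(g_y)$ by uniformly small amounts, and the truncations lie in an orbit family in $\G$. Proposition \ref{prop:G2} and \eqref{pos} give $\Op_\hbar(g_y)\ge-o(1)$, uniformly in $y$. This proves \eqref{Ip} with $3\eta$ in place of $\eta$.
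\end{proof}

\section{Coherent States}\label{sec:coherent}

From now on the quantization and its Hilbert spaces are arbitrary.

\subsection{Localized states}\label{sub:loc}
For a unit vector $v$, let $\V_v$ be the space of real functions in the span of $1$ and of the $w^kz_v^a\bar z_v^b$ with $k\in\{1,2\}$ and $a+b\le2$. Let $|f|$ be the $\ell^1$-norm of the coefficients of $f\in\V_v$.

\begin{defn}
Let $0<\eps\le1$. A unital linear *-preserving map $Q:\G\to B(H)$ is \textbf{$\eps$-accurate at $\hbar$} if there is a unit vector $\psi_0$ with $\p{\psi_0}{Q(w)\psi_0}\ge1-\eps$, and for all unit vectors $v$ and all $f,g\in\V_v$,
\[
f\ge0\ \Rightarrow\ Q(f)\ge-\eps|f|,\qquad\big\|\tfrac i\hbar[Q(f),Q(g)]-Q(\{f,g\})\big\|\le\eps|f||g| .
\]
\end{defn}

For every $\eps$, a uniform quantization is $\eps$-accurate at all small $\hbar$. Given an $\eps$-accurate map, put
\[
Z_y:=Q(wz_y),\qquad\psi(y):=e^{(Z_y^*-Z_y)/\hbar}\psi_0\qquad(y\in X).
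\]
The operator $Z_y$ is antilinear in $y$. Approximate positivity gives $\|Z_y\|\le C\|y\|$ with an absolute constant. Let $r(t)$ solve $r'=e^{-r^2}$ with $r(0)=0$; it increases to infinity.

\begin{lem}\label{lem:loc}
For every $t_1>0$ there is $C$, depending only on $t_1$, such that
\[
\p{\psi(tv)}{Q(\rho_{r(t)v})\psi(tv)}\le C\eps\qquad(\|v\|=1,\ 0\le t\le t_1).
\]
\end{lem}
\begin{proof}
We have $\psi(tv)=e^{-itQ(h)/\hbar}\psi_0$ with $h=2w\Im z_v$. Write $\{h,g\}=Dg[\Xi]$. On the line $\R v$ the vector field $\Xi$ equals $wv$, so $y(t):=r(t)v$ is one of its integral curves. Put
\[
k_t:=\partial_t\rho_{y(t)}+\{h,\rho_{y(t)}\}.
\]
The relations $\{w,z_v\}=iwz_v$ and $\{z_v,\bar z_v\}=i$ show that $k_t\in\V_v$ and $|k_t|\le C$. Both $\rho_{y(t)}$ and $D\rho_{y(t)}$ vanish at $y(t)$. Differentiating these two identities in $t$ shows that $k_t$ and $Dk_t$ vanish there too. Hence $|k_t(x)|\le C\min(1,\|x-y(t)\|^2)$, and \eqref{rho} gives $k_t\le C\rho_{y(t)}$.

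Let $m(t)$ be the expectation value in the statement. Then $m(0)\le\eps$, and
\[
m'(t)\le\p{\psi(tv)}{Q(k_t)\psi(tv)}+C\eps\le Cm(t)+C'\eps .
\]
Gr\"onwall's inequality finishes the proof.
\end{proof}

\subsection{Holomorphic states}
Let $dv$ be the uniform probability measure on the unit sphere of $X_n$. Operators on $H$ act on a tensor product $K\otimes H$ through the second factor.

\begin{prop}\label{prop:hol}
For all $a,\delta>0$ there is $\eps>0$ with the following property. If $Q$ is $\eps$-accurate at $\hbar$, then there is $D$ such that, for every sufficiently large $n$, there are a Hilbert space $K$ and a holomorphic polynomial $\Phi:X_n\to K\otimes H$ of degree at most $D$ with
\[
\int\|\Phi(v)\|^2dv=1,\qquad\int\p{\Phi(v)}{Q(\rho_{av})\Phi(v)}\,dv\le\delta .
\]
\end{prop}
\begin{proof}
Define $t_a$ by $r(t_a)=a$, and let $0\le t\le t_1:=t_a+1$. Constants $C$ depend only on $a$. We keep $\hbar$ and $\eps<\min(1,t_a^2)$ fixed, and $o(1)$ refers to $n\to\infty$, uniformly in $t$.

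\paragraph{Separating $y$ from $\bar y$.}
Let $\gamma$ be the Gaussian probability measure on $X_n$ with density proportional to $e^{-n\|y\|^2}$, and let $\EE$ denote integration against $\gamma$. On $L^2(\gamma)$ the $2n$ operators $n^{-1/2}\partial_j$ and $n^{-1/2}\db_j$ are the annihilation operators of a Fock representation with vacuum $1$. Let $\mathcal H\subset L^2(\gamma)$ be the space of holomorphic functions, and let $K$ be the space of antiholomorphic ones. Expansion in complex Hermite polynomials gives the Segal--Bargmann unitary $\Sigma:L^2(\gamma)\to\mathcal H\otimes K$, which satisfies $\Sigma\partial_j=(\partial_j\otimes1)\Sigma$. On $\mathcal H$, the adjoint of $\partial_j$ is multiplication by $ny_j$.

Put $\psi_t(y):=\psi(ty)$ and $\Phi_t:=(\Sigma\otimes1)\psi_t$. We regard $\Phi_t$ as a holomorphic function $X_n\to K\otimes H$. Since $\Sigma$ does not act on $H$,
\begin{equation}\label{same}
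\EE\p{\Phi_t}{B\Phi_t}=\EE\p{\psi_t}{B\psi_t}\qquad(B\in B(H)).
\end{equation}
Duhamel's formula bounds $\|\partial_j\psi_t(y)\|$ and $\|\db_j\psi_t(y)\|$ by $C/\hbar$. So the homogeneous components $\Phi_{t,p}$ of $\Phi_t$ satisfy
\begin{equation}\label{degree}
\sum_pp\,\EE\|\Phi_{t,p}\|^2=\frac1n\sum_{j\le n}\EE\|\partial_j\psi_t\|^2\le M:=C/\hbar^2,
\end{equation}
with $M$ independent of $n$. These components are orthogonal for every radial weight. Under the probability measure proportional to $\|\Phi_{t,p}\|^2d\gamma$, the variable $n\|y\|^2$ has a gamma distribution with mean and variance $n+p$. Therefore
\begin{equation}\label{conc}
\EE\big(\big|\|y\|-1\big|\,\|\Phi_t\|^2\big)\le\frac{M+\sqrt{n+M}}n,\qquad\EE\big|\|y\|-1\big|\le n^{-1/2}.
\end{equation}

\paragraph{The key identity.}
Write $Z_y=\sum\bar y_jZ_j$. The properties of $\Sigma$, followed by Gaussian integration by parts, give
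\[
\EE\p{\Phi_t}{Z_y\Phi_t}=\frac1n\sum_j\EE\p{\psi_t}{Z_j\partial_j\psi_t}
=\EE\p{\psi_t}{Z_y\psi_t}-\frac1n\sum_j\EE\p{\db_j\psi_t}{Z_j\psi_t}.
\]
Consider the mean antiholomorphic degree
\[
\beta(t):=\frac1n\sum_j\EE\|\db_j\psi_t\|^2\ge0,\qquad\beta(0)=0 .
\]
Applying $\db_j$ to $\hbar\,\partial_t\psi_t=(Z_y^*-Z_y)\psi_t$ gives $\hbar\,\partial_t\db_j\psi_t=(Z_y^*-Z_y)\db_j\psi_t-Z_j\psi_t$. As $Z_y^*-Z_y$ is skew-adjoint, it does not contribute to $\beta'$. We conclude that
\begin{equation}\label{key}
2\Re\EE\p{\Phi_t}{Z_y\Phi_t}=2\Re\EE\p{\psi_t}{Z_y\psi_t}+\hbar\beta'(t).
\end{equation}
Together with \eqref{conc}, this shows that $\hbar\beta(t)\le Ct$ for large $n$.

\paragraph{Localization of $\Phi_t$.}
Let $\hat y=y/\|y\|$ and $r=r(t)$. By \eqref{rho},
\[
Q(\rho_{r\hat y})=1-e^{r^2}\big((1-2r^2)Q(w)+r(Z_{\hat y}+Z_{\hat y}^*)\big).
\]
Put $m(t):=\EE\p{\Phi_t}{Q(\rho_{r\hat y})\Phi_t}$. Since $\rho_{r\hat y}\ge0$, we have $m\ge-C_1\eps$, where $C_1$ depends only on $a$. By \eqref{conc}, replacing $Z_{\hat y}$ by $Z_y$ costs $o(1)$ in both states $\Phi_t$ and $\psi_t$. So \eqref{same}, \eqref{key} and Lemma \ref{lem:loc} give, for large $n$,
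\[
0\le m(t)+C_1\eps\le C\eps-\hbar\,re^{r^2}\beta'(t).
\]
Divide by $re^{r^2}$, which lies between $t/C$ and $C$, and integrate from $\sqrt\eps$ to $t_1$. Because $\beta(t_1)\ge0$,
\[
\int_{\sqrt\eps}^{t_1}\big(m(t)+C_1\eps\big)\,dt\le C\big(\sqrt\eps+\hbar\beta(\sqrt\eps)\big)\le C\sqrt\eps .
\]
So $m(t)\le C\eps^{1/4}$ for some $t\in[t_a,t_a+\eps^{1/4}]$. Fix this $t$. Since $|r(t)-a|\le\eps^{1/4}$, we also have $\EE\p{\Phi_t}{Q(\rho_{a\hat y})\Phi_t}\le C\eps^{1/4}$.

\paragraph{Truncation.}
Let $D:=\lceil M/\eps\rceil$ and $\Phi:=\sum_{p\le D}\Phi_{t,p}$. By \eqref{degree}, $\EE\|\Phi_t-\Phi\|^2\le\eps$. As $\EE\|y\|^{2p}\ge1$, we have $\int\|\Phi_{t,p}(v)\|^2dv\le1$. Hence $\EE\|\Phi_{t,p}(y)-\Phi_{t,p}(\hat y)\|^2\le\EE(\|y\|^p-1)^2=o(1)$ for $p\le D$. So $y\mapsto\Phi(\hat y)$ is within $2\sqrt\eps$ of $\Phi_t$ in $L^2(\gamma)$ for large $n$. After normalizing $\Phi$, the second integral in the statement is at most $C\eps^{1/4}$. This is less than $\delta$ if $\eps$ is small.
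\end{proof}

\subsection{The largest quantizable algebra}

\begin{thm}\label{thm:max}
If an admissible algebra $\A$ has a uniform quantization, then every $f\in\A$ is Wick approximable. Consequently, a function vanishing at infinity lies in the uniform closure of such an algebra if and only if it belongs to $\CW(X)$.
\end{thm}
\begin{proof}
Let $f$ be real and $a,\eta>0$. Take $C$ from \eqref{Ip} with $R=a$, and put $\delta=\eta/C$. Fix $\hbar$ so small that \eqref{Ip} holds and Proposition \ref{prop:hol} applies to $Q=Q_\hbar$. Taking $y=0$ in \eqref{Ip} shows that $M_f:=\sup_u\|Q(f\circ u)\|$ is finite.

Let $n$ be large, and let $\Phi=\sum_{p\le D}\Phi_p$ be given by Proposition \ref{prop:hol}. View $U(n)=U(X_n)$ as a subgroup of $U(X)$. By Carath\'eodory's theorem, there is a finitely supported probability measure $\nu$ on $U(n)$ that agrees with Haar measure on all polynomials of degree at most $2D+1$ in the matrix entries and their conjugates. Using $\nu$ avoids any question of measurability. For $x\in X_n$ put
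\begin{equation}\label{Pn}
P_n(x):=\int\p{\Phi(u^*x/a)}{Q(f\circ u)\Phi(u^*x/a)}\,d\nu(u).
\end{equation}
Suppose $\|x\|=a$. We apply \eqref{Ip} with $y=u^*x$ and integrate. The error terms are polynomials of degree at most $2D+1$ in $u$ and $\bar u$, so their integrals are those of Proposition \ref{prop:hol}. Hence
\begin{equation}\label{approx}
|P_n(x)-f(x)|\le\eta+C\delta=2\eta .
\end{equation}

Because $\Phi_p$ is holomorphic and homogeneous, there is a linear map
\[
V_p:X_n^{\vee p}\to L^2(\nu;K\otimes H),\qquad(V_px^{\otimes p})(u)=\Phi_p(u^*x).
\]
The operator $V_p^*V_p$ is a Haar average, so it commutes with the irreducible action of $U(n)$ on $X_n^{\vee p}$. It is therefore the scalar $\int\|\Phi_p(v)\|^2dv$, and $\sum_p\|V_p\|^2=1$. It follows that $P_n$ is a Wick polynomial with $p,q\le D$, whose kernels have norm at most $a^{-p-q}M_f$.

These bounds do not depend on $n$. Extend the kernels by zero, and take weak operator limits along a subsequence. We obtain a Wick polynomial $P$ with $|P-f|\le2\eta$ on the sphere of radius $a$, first in $\bigcup X_n$ and then, by continuity, in $X$.

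Both $f$ and $P$ are Lipschitz on bounded sets, so $|P-f|\le3\eta$ on a shell around this sphere. Near the origin we use the constant $f(0)$. Finitely many such sets cover a given ball. Combine the corresponding polynomials with a continuous partition of unity in the variable $s$, and approximate that partition by polynomials in $s$. This gives a Wick polynomial within $4\eta$ of $f$ on the ball. The last assertion now follows from Proposition \ref{prop:SW} and Theorem \ref{thm:exist}.
\end{proof}

\begin{cor}\label{cor:quad}
For a bounded real quadratic form $\kappa$, the following are equivalent:
\begin{enumerate}[(i)]
\item $w\kappa$ lies in the uniform closure of an algebra with a uniformly strict quantization;
\item $w\kappa$ lies in the uniform closure of an algebra with a uniform quantization;
\item the pair creation part of $\kappa$ is compact.
\end{enumerate}
Moreover, no algebra with a uniform quantization is invariant under all bounded linear symplectic transformations of $X$.
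\end{cor}
\begin{proof}
Clearly (i) implies (ii). Theorem \ref{thm:max} and Proposition \ref{prop:quad} show that (ii) implies (iii). If (iii) holds, then $w\kappa$ lies in the closure of $\G_2$, and Proposition \ref{prop:G2} gives (i). For the last claim, let $T$ be the squeezing map $z_j\mapsto z_j\cosh1+\bar z_j\sinh1$. If $w\circ T$ were Wick approximable, then so would be $-\log(w\circ T)=(\cosh2)\,s+(\sinh2)\Re\sum z_j^2$. This contradicts Proposition \ref{prop:quad}.
\end{proof}

Finally, we show that Theorem \ref{thm:exist} cannot be improved to a uniformly strict quantization, by any construction. The antisymmetric states in the proof are those that rule out a dimension-free quantum de Finetti theorem \cite{CKMR}.

\begin{prop}\label{prop:fermi}
The algebra $\SW(X)$ has no uniformly strict quantization.
\end{prop}
\begin{proof}
Let $F_d$ be the operator on $(\C^d\otimes\C^d)^{\vee2}$ that exchanges the two first factors. Viewing $x\in\C^d\otimes\C^d$ as a matrix, its Wick monomial is $G_d(x)=\tr\big((xx^*)^2\big)\ge0$. Decompose $X$ into infinitely many copies of each $\C^d\otimes\C^d$ and one more infinite dimensional summand. Let $G$ be the sum of the $G_d$ over all these copies. It is a Wick monomial whose kernel has norm one. Omitting one copy turns $G$ into $G\circ u$ for some unitary $u$. So, identifying $\C^d\otimes\C^d$ with $X_n$ for $n=d^2$, each $wG_d$ is a difference of two elements of the orbit of $wG$.

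Suppose a uniformly strict quantization exists, and let $\eta>0$. Then \eqref{Ip} holds for $f=wG_d$ uniformly in $d$. By \eqref{pos}, we also have $Q_\hbar((wG_d)\circ u)\ge-\eta$ for all $d$ and $u$ once $\hbar$ is small. Follow the proof of Theorem \ref{thm:max} with $a=1$ and with $d>D$ large. The functions $w(x)\p{x^{\otimes2}}{Ax^{\otimes2}}$, for $A\in B(X_n^{\vee2})$, form a finite dimensional space, so we may use Haar measure in \eqref{Pn}. For such a function, let $\Theta_p(A)$ be the kernel of bidegree $(p,p)$ in \eqref{Pn}. The map $\Theta_p$ is linear and $U(n)$-equivariant, and $\Theta_p(F_d)\ge-\eta\|V_p\|^2$.

As a representation of $U(n)$, $B(X_n^{\vee p})$ is the sum of the spaces of harmonic polynomials of bidegree $(k,k)$, $0\le k\le p$. These are irreducible and inequivalent. The partial trace of $F_d$ commutes with $U(d)\otimes U(d)$, so it is a scalar, and $F_d$ has components only for $k=0$ and $k=2$. By Schur's lemma,
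\[
\Theta_p(F_d)=b_p+c_p\,F_d^{(p)},
\]
where $F_d^{(p)}$ is the compression of $F_d\otimes1$ to $X_n^{\vee p}$, the numbers $b_p,c_p$ are real, and the second term is absent for $p<2$. Put $b=\sum b_p$ and $c=\sum c_p$.

Averaging \eqref{approx} over the phase of $x$ gives $|b+cG_d(x)-e^{-1}G_d(x)|\le2\eta$ for unit vectors $x\in X_n$. Since $G_d$ takes the values $1$ and $\frac12$ there, $b=O(\eta)$ and $c=e^{-1}+O(\eta)$. On the other hand, $F_d^{(p)}=-1$ on the nonzero subspace $\Lambda^p\C^d\otimes\Lambda^p\C^d$ of $X_n^{\vee p}$. So $b_p-c_p\ge-\eta\|V_p\|^2$, and $b-c\ge-\eta$. This is a contradiction for small $\eta$.
\end{proof}

\section{Dimension Bounds}\label{sec:dim}

Now let $X\neq0$ have finite or infinite dimension. Let $\B_*(X)$ be the algebra of smooth functions for which all
\[
\ell_m(f):=\sup_x\,(1+\|x\|)^2\|D^mf(x)\|
\]
are finite. For a sequence $M=(M_m)_{m\geq0}$, let $\mathfrak B_M$ be the set of real functions $c+f$ with $c$ constant, $|c|\le M_0$ and $\ell_m(f)\le M_m$ for all $m$. The counting argument below is in the spirit of lower bounds for quantum random access codes \cite{Nayak}.

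\begin{lem}\label{lem:pack}
There are absolute constants $\eps_0,C>0$ and an absolute sequence $M$ with the following property. Let $Q:\C1+\B_*(X)\to B(H)$ be unital, linear and *-preserving, with $\|Q(w)\|>1-\eps_0$. Suppose that for all $f,g\in\mathfrak B_M$,
\[
f\ge0\ \Rightarrow\ Q(f)\ge-\eps_0,\qquad\big\|\tfrac i\hbar[Q(f),Q(g)]-Q(\{f,g\})\big\|\le\eps_0 .
\]
Then $\dim X\le C/\hbar$.
\end{lem}
\begin{proof}
Choose $M$ so that $\mathfrak B_M$ contains the unit balls of all $\V_v$ and the nonnegative functions used below. Their bounds do not depend on the dimension. Then $Q$ is $\eps_0$-accurate.

Let $n\le\dim X$ be a positive integer. By comparing volumes, the unit ball of $X_n$ contains $L\ge4^n$ points $y_i$ at mutual distance at least $\frac12$. Lemma \ref{lem:loc} gives vectors $\xi_i=\psi(y_i')$, with $y_i'\in X_n$ and $\|y_i'\|\le3$, such that $\p{\xi_i}{Q(\rho_{y_i})\xi_i}\le C\eps_0$. Fix a smooth radial function $0\le\chi\le1$ that is supported in $\|x\|<\frac14$ and equals $1$ on $\|x\|\le\frac18$. For signs $\theta\in\{\pm1\}^L$ put $f_\theta:=\sum_i\theta_i\chi(\cdot-y_i)$. The supports are disjoint, so $\ell_m(f_\theta)$ is bounded independently of $L$. The functions $1\pm f_\theta$ and $\theta_if_\theta-1+C\rho_{y_i}$ are nonnegative for an absolute constant $C$. For small $\eps_0$ we get
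\begin{equation}\label{signs}
\|Q(f_\theta)\|\le2,\qquad\theta_i\p{\xi_i}{Q(f_\theta)\xi_i}\ge\tfrac34\qquad\text{for all }\theta\text{ and }i.
\end{equation}
Since $\|\xi_i-\psi_0\|\le C/\hbar$, taking $\theta_1=-\theta_2$ shows that $\hbar\le C$.

The Taylor polynomial of degree $D$ of $\psi$ on $X_n\cong\R^{2n}$ takes values in a subspace of $H$ of dimension $d\le\binom{2n+D}D$. Let $\Pi$ be the projection onto this subspace. Then $\|(1-\Pi)\xi_i\|\le\sum_{k>D}(C/\hbar)^k/k!\le\frac1{16}$ for some $D\le C'/\hbar$. So \eqref{signs} holds for $\Pi\xi_i$, with $\frac12$ in place of $\frac34$. Put $R_\theta:=\sum_i\theta_i|\Pi\xi_i\rangle\langle\Pi\xi_i|$. The average of $\|R_\theta\|_{HS}^2$ over $\theta$ is at most $L$. Hence, for some $\theta$,
\[
L/2\le\tr\big(R_\theta Q(f_\theta)\big)\le2\sqrt d\,\|R_\theta\|_{HS}\le2\sqrt{dL}.
\]
Thus $4^n\le16\binom{2n+D}D\le16\,(3/2)^{2n}\,3^D$, which gives $n\le C/\hbar$.
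\end{proof}

Let $\eps(n,\hbar)$ be the infimum of the numbers $\eps>0$ for which some unital linear *-preserving map $Q$, from $\B(\C^n)$ to the bounded operators on some Hilbert space, satisfies
\begin{gather*}
\big|\|Q(f)\|-\|f\|_\infty\big|\le\eps\|f\|_2,\qquad\|Q(f)Q(g)-Q(fg)\|\le\eps\|f\|_2\|g\|_2,\\
\|\tfrac i\hbar[Q(f),Q(g)]-Q(\{f,g\})\|\le\eps\|f\|_2\|g\|_2
\end{gather*}
for all $f$ and $g$. Recall that $\|\cdot\|_2$ is the $C^2$-norm.

\begin{thm}\label{thm:error}
There are absolute constants $c,C>0$ such that
\[
c\min(1,n\hbar)\le\eps(n,\hbar)\le C\min(1,n\hbar)\qquad(n\geq1,\ \hbar>0).
\]
For $n\hbar\le1$, Berezin--Toeplitz quantization attains the upper bound.
\end{thm}
\begin{proof}
For the lower bound we rescale, as in \cite{CP}. By Lemma \ref{lem:pack} there is an absolute $\eps_1>0$ such that the first and third inequalities above, with $\eps=\eps_1$, imply $n\hbar\le C$. Suppose $Q$ has error $\eps\le\eps_1$, and put $\tau^2=\eps/\eps_1$. Since $\|f(\cdot/\tau)\|_2\le\tau^{-2}\|f\|_2$, the map $f\mapsto Q(f(\cdot/\tau))$ satisfies these two inequalities with error $\eps_1$ at $\hbar/\tau^2$. So $n\hbar\le C\eps/\eps_1$.

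If $n\hbar\ge1$, multiplication operators give the upper bound. Otherwise we follow the dimension through the usual expansion of a Toeplitz product (compare \cite{CP}). Let $\gamma$ be the Gaussian probability measure with density proportional to $e^{-\|x\|^2/\hbar}$. On $L^2(\gamma)$ the operators $b_j=\sqrt\hbar\,\partial_j$ satisfy $[b_j,b_k^*]=\delta_{jk}$. Let $L=\sum b_j^*b_j$, let $\Pi$ be the projection onto its kernel, and let $T(f):=\Pi f\Pi$ act on that kernel. As forms,
\[
1-\Pi=\sum_jb_j^*\frac1{L+1}b_j,\qquad\frac1{L+1}-\Pi=\sum_kb_k^*\frac1{(L+1)(L+2)}b_k .
\]
Since $b_jg\Pi=\sqrt\hbar\,(\partial_jg)\Pi$, we obtain
\[
T(fg)-T(f)T(g)=\hbar\,T(\db f\cdot\partial g)+\hbar^2\sum_{j,k}\Pi(\db_j\db_kf)\frac1{(L+1)(L+2)}(\partial_j\partial_kg)\Pi .
\]
Now $\sum_{j,k}|\partial_j\partial_kg|^2\le Cn\|g\|_2^2$, so the last term has norm at most $Cn\hbar^2\|f\|_2\|g\|_2$. This gives the second and third inequalities. For the first, note that $\|T(f)\|\le\|f\|_\infty$. The expectation value of $T(f)$ in the normalized reproducing kernel at $x$ is $\int f(x+y)\,d\gamma(y)=f(x)+O(n\hbar\|f\|_2)$.
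\end{proof}

\begin{remark}
Theorem \ref{thm:error} shows what a mode cutoff can achieve. Consider the functions in $\B(X)$ that are invariant under reflection in $X_n$ for all large $n$. For any two of them, restriction to $X_n$ preserves the bracket once $n$ is large. So $f\mapsto T(f|_{X_{n(\hbar)}})$ is a strict quantization of this algebra whenever $n(\hbar)\to\infty$ and $\hbar\,n(\hbar)\to0$. The algebra contains $w\sum(\Re z_j)^2\notin\CW(X)$. Theorem \ref{thm:max} therefore needs a hypothesis that excludes preferred modes.
\end{remark}

Our last theorem has no uniformity hypothesis. Uniformity will come from Phillips' lemma \cite[Chapter VII]{Diestel}: if $\mu_j\in(\ell^\infty)^*$ and $\mu_j(\alpha)\to0$ for every $\alpha\in\ell^\infty$, then $\sum_i|\mu_j(\delta_i)|\to0$, where the $\delta_i$ are the unit sequences.

\begin{thm}\label{thm:nogo}
If $\dim X=\infty$, then $\B(X)$ has no strict quantization in which each map $Q_\hbar$ is continuous for the Fr\'echet topology. In particular, it has no strict quantization by positive maps.
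\end{thm}
\begin{proof}
Suppose it has one, and let $\tau_j$ be translation by $je_1$. By \eqref{I} we can choose $\hbar_j\to0$ with $\|Q_{\hbar_j}(\tau_jw)\|\to1$. Define unital maps $Q_j(c+f):=c+Q_{\hbar_j}(\tau_jf)$ on $\C1+\B_*(X)$.

We claim that $Q_j$ satisfies \eqref{II} and \eqref{III} uniformly on bounded subsets of $\B_*(X)$. Let $(f_i)$ and $(g_i)$ be bounded sequences there. Since $\sum_i(1+\|x-ie_1\|)^{-2}$ is bounded in $x$, the maps
\[
F(\alpha):=\sum\nolimits_i\alpha_i\,\tau_if_i,\qquad G(\alpha):=\sum\nolimits_i\alpha_i\,\tau_ig_i
\]
are continuous from $\ell^\infty$ to $\B(X)$. Let $\Delta_j(f,g)$ be the operator inside the norm in \eqref{II} or in \eqref{III}, at $\hbar_j$. Let $\varphi_j$ be a functional of norm one that attains the norm of $\Delta_j(\tau_jf_j,\tau_jg_j)$. The bounded bilinear forms
\[
B_j(\alpha,\alpha'):=\varphi_j\big(\Delta_j(F(\alpha),G(\alpha'))\big)
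\]
tend to zero pointwise. Phillips' lemma gives $B_j(\delta_j,\alpha')\to0$ for each $\alpha'$. Applied again, it gives $B_j(\delta_j,\delta_j)\to0$. This proves the claim. Adding constants to $f$ and $g$ does not change the defects of $Q_j$.

Take $M$ and $\eps_0$ from Lemma \ref{lem:pack}. If $f\in\mathfrak B_M$ is nonnegative, then $g:=(f+\eps_0/2)^{1/2}$ is a constant plus an element of a fixed bounded subset of $\B_*(X)$. So $Q_j(f)+\eps_0/2=Q_j(g)^2+o(1)$, uniformly in $f$. For large $j$ all hypotheses of Lemma \ref{lem:pack} hold, and $\dim X\le C/\hbar_j<\infty$. This is a contradiction. Finally, a positive map is bounded for the supremum norm, and hence continuous.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} Z. Ammari and F. Nier, Mean field limit for bosons and infinite dimensional phase-space analysis, \emph{Ann. Henri Poincar\'e} \textbf{9} (2008), 1503--1574.
\bibitem{AJN} L. Amour, L. Jager and J. Nourrigat, Bounded Weyl pseudodifferential operators in Fock space, arXiv:1209.2852.
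\bibitem{BHR} E. Binz, R. Honegger and A. Rieckers, Field-theoretic Weyl quantization as a strict and continuous deformation quantization, \emph{Ann. Henri Poincar\'e} \textbf{5} (2004), 327--346.
\bibitem{Buchholz} D. Buchholz, The resolvent algebra of non-relativistic Bose fields: observables, dynamics and states, \emph{Comm. Math. Phys.} \textbf{362} (2018), 949--981.
\bibitem{BG} D. Buchholz and H. Grundling, The resolvent algebra: a new approach to canonical quantum systems, \emph{J. Funct. Anal.} \textbf{254} (2008), 2725--2779.
\bibitem{CP} L. Charles and L. Polterovich, Sharp correspondence principle and quantum measurements, arXiv:1510.02450.
\bibitem{CKMR} M. Christandl, R. K\"onig, G. Mitchison and R. Renner, One-and-a-half quantum de Finetti theorems, \emph{Comm. Math. Phys.} \textbf{273} (2007), 473--498.
\bibitem{Diestel} J. Diestel, \emph{Sequences and Series in Banach Spaces}, Springer, 1984.
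\bibitem{Dito} G. Dito, Deformation quantization on a Hilbert space, in \emph{Noncommutative Geometry and Physics}, World Scientific, 2005.
\bibitem{Dixmier} J. Dixmier, \emph{C*-Algebras}, North-Holland, 1977.
\bibitem{FKP} J. Fr\"ohlich, A. Knowles and A. Pizzo, Atomism and quantization, \emph{J. Phys. A} \textbf{40} (2007), 3033--3045.
\bibitem{Gotay} M. J. Gotay, Obstructions to quantization, arXiv:math-ph/9809011.
\bibitem{HBK} T. Haug, K. Bharti and D. E. Koh, Pseudorandom unitaries are neither real nor sparse nor noise-robust, arXiv:2306.11677.
\bibitem{Landsman} N. P. Landsman, \emph{Mathematical Topics between Classical and Quantum Mechanics}, Springer, 1998.
\bibitem{Li} H. Li, Strict quantizations of almost Poisson manifolds, arXiv:math/0303078.
\bibitem{Malartre} J. Malartre, An Egorov-type theorem for analytic Wick observables in quantum field theory, arXiv:2610.39806.
\bibitem{Nayak} A. Nayak, Optimal lower bounds for quantum automata and random access codes, \emph{Proc. 40th FOCS} (1999), 369--376.
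\bibitem{vN} T. D. H. van Nuland, Quantization and the resolvent algebra, \emph{J. Funct. Anal.} \textbf{277} (2019), 2815--2838; corrected version arXiv:1903.04819v2.
\bibitem{Rieffel} M. A. Rieffel, Deformation quantization for actions of $\R^d$, \emph{Mem. Amer. Math. Soc.} \textbf{106} (1993), no.~506.
\bibitem{SW} M. Sch\"otz and S. Waldmann, Convergent star products for projective limits of Hilbert spaces, arXiv:1703.05577.
\bibitem{Shale} D. Shale, Linear symmetries of free boson fields, \emph{Trans. Amer. Math. Soc.} \textbf{103} (1962), 149--167.
\end{thebibliography}
\end{document}
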